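\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\def\Rad{\operatorname{Rad}\nolimits}
\def\Soc{\operatorname{Soc}\nolimits}
\def\Ker{\operatorname{Ker}\nolimits}
\def\Coker{\operatorname{Coker}\nolimits}
\def\Im{\operatorname{Im}\nolimits}
\def\Grass{\operatorname{Grass}\nolimits}
\def\GL{\operatorname{GL}\nolimits}
\def\HHH{\operatorname{H}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\rk{\operatorname{rk}\nolimits}
\def\tr{\operatorname{tr}\nolimits}
\def\id{\operatorname{id}\nolimits}
\newcommand{\cKer}{\mathcal K\text{\it er}}
\newcommand{\cIm}{\mathcal I\text{\it m}}
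\newcommand{\cCoker}{\mathcal C\text{\it oker}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbb P}
\newcommand{\CV}{\mathbb V}
\newcommand{\CW}{\mathbb W}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Realization of bundles on Grassmannians]{Realization of bundles on Grassmannians by representations of elementary abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson, Friedlander and Pevtsova attached vector bundles on the Grassmannian of $r$-planes to modules of constant $r$-radical or $r$-socle type for an elementary abelian $p$-group. We prove a converse. For every prime $p$ and every $r\geq 2$, every vector bundle on the Grassmannian is isomorphic to $\cKer(M)/(\cKer(M)\cap\cIm(M))$ for a module $M$ whose restrictions to all rank $r$ shifted subgroups are isomorphic. No Serre twist or Frobenius pull-back is needed. We show that the same statement is false for $r=1$. We also prove that this bundle, and all the generic radical and socle ranks of a module, are independent of the generators chosen for the group algebra.
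\end{abstract}

\maketitle

\tableofcontents

Modules of constant Jordan type were introduced in \cite{CFP08}, and Friedlander and Pevtsova \cite{FP11} found that they give rise to algebraic vector bundles. For an elementary abelian $p$-group $E$ of rank $n$ these bundles live on $\bP^{n-1}$. Benson and Pevtsova \cite{BP} studied the bundle $\cF_1(M)$ formed by the Jordan blocks of size one. They proved that for $p=2$ every bundle on $\bP^{n-1}$ has this form, and that for $p$ odd the Frobenius pull-back of every bundle does.

Carlson, Friedlander and Pevtsova \cite{CFP12} replaced cyclic shifted subgroups by shifted subgroups of rank $r$. After choosing a complement $\CV$ to $\Rad^2(kE)$ in $\Rad(kE)$, they restrict a module $M$ to the subalgebras generated by the $r$-planes $U\subset\CV$. If the socles, respectively the radicals, of these restrictions have constant dimension, then they form a vector bundle $\cKer(M)$, respectively $\cIm(M)$, on $\Grass(r,\CV)$ \cite[6.2]{CFP12}. This leaves two questions.

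The first is which bundles arise; it is raised in the introduction of \cite{CFP16}. Many homogeneous bundles are realized in \cite{CFP12} and \cite{CFP16}. Bissinger and Farnsteiner \cite{BF}, building on an equivalence of categories due to Jardim and Prata, obtain the Steiner bundles on Grassmannians from representations of Kronecker quivers. We know of no earlier realization theorem for arbitrary bundles on a general Grassmannian. The second question is whether the invariants depend on $\CV$. Independence is proved for the maximal Jordan type in \cite{FPS} and for the first radical rank in \cite[2.9]{CFP12}. The higher radical ranks are left open in \cite{CFP12}.

To state our results, say that $M$ has \emph{constant $r$-type} if its restrictions along all flat maps $k[t_1,\ldots,t_r]/(t_i^p)\to kE$ are isomorphic. For $r=1$ this is constant Jordan type. For any $r$ it implies both constant $r$-radical type and constant $r$-socle type. The trivial summands of the restrictions of such a module form a vector bundle
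\[
\cH(M)=\cKer(M)/(\cKer(M)\cap\cIm(M)),
\]
which is $\cF_1(M)$ when $r=1$. We prove the following.
\begin{enumerate}
\item For every $p$ and all $2\leq r<n$, every vector bundle on $\Grass(r,\CV)$ is isomorphic to $\cH(M)$ for some $M$ of constant $r$-type (Theorem~\ref{main}). This is our main result.
\item The hypothesis $r\geq2$ cannot be removed. If $p=3$, a null correlation bundle on $\bP^3$ is not $\cF_1(M)$ for any module $M$ of constant Jordan type (Theorem~\ref{counter}).
\item For all $r$ and $j$, the generic ranks of $\Rad^j$ and $\Soc^j$, and the loci where they are attained, are independent of $\CV$ (Corollary~\ref{allranks}). So is the isomorphism class of $\cH(M)$ (Theorem~\ref{sheaves}).
\item For all $r$, every vector bundle is a kernel bundle up to a Serre twist and a trivial summand (Corollary~\ref{kernels}). Every proper closed subset of $\Grass(r,\CV)$ is a nonmaximal radical support variety (Corollary~\ref{closed}).
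\end{enumerate}
For $r=1$ we show that every bundle is a direct summand of some $\cF_1(M)$. We do not decide whether every bundle is itself of this form when $p$ is odd, $n\geq 3$ and $(p,n)\neq(3,4)$.

Section~\ref{se:choice} rests on one observation: a change of $\CV$ is undone by a substitution, with nilpotent coefficients, in the coordinates of the parameter space. Section~\ref{se:type} collects the properties of modules of constant $r$-type. The main theorem is then proved in three steps. In Section~\ref{se:two} we realize a large positive twist of a given bundle by a module of Loewy length two. In Section~\ref{se:coh} we realize a negative line bundle by a module built from cohomology classes. In Section~\ref{se:real} we check that the tensor product of the two modules acquires no unwanted trivial summands. Section~\ref{se:one} treats $r=1$.

The field $k$ is algebraically closed of characteristic $p>0$, and modules over finite dimensional algebras are finite dimensional.

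\section{Radicals, socles, and the choice of $\CV$}
\label{se:choice}

Fix integers $1\leq r<n$. Let $A=kE$, with radical $\fm$, and let
\[
C=k[t_1,\ldots,t_r]/(t_1^p,\ldots,t_r^p).
\]
A \emph{splitting} is a complement $\CV$ to $\fm^2$ in $\fm$. We fix one, with basis $x_1,\ldots,x_n$, so that $A=k[x_1,\ldots,x_n]/(x_i^p)$. Every element of $\fm$ has $p$-th power zero. An algebra map $\alpha:C\to A$ is flat exactly when the $\alpha(t_j)$ are linearly independent modulo $\fm^2$ \cite[1.1]{CFP12}. We call a flat map \emph{linear} if all $\alpha(t_j)$ lie in $\CV$.

For $U\in\Grass(r,\CV)$, we write $\Rad^j_U(M)$ and $\Soc^j_U(M)$ for the $j$-th radical and socle of $\alpha^*M$, where $\alpha(t_1),\ldots,\alpha(t_r)$ is a basis of $U$. The set of $U$ at which $\dim\Rad_U^j(M)$ is not maximal is denoted $\Rad^j(r,\CV)_M$. The set at which $\dim\Soc^j_U(M)$ is not minimal is denoted $\Soc^j(r,\CV)_M$.

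All of these dimensions can be treated at once. If $\Pi$ is an $a\times b$ matrix over $C$, let $\rk_\Pi(\alpha)$ be the rank of the $k$-linear map $\alpha(\Pi):M^{\oplus b}\to M^{\oplus a}$.

\begin{thm}
\label{ranks}
Let $M$ be a $kE$-module and $\Pi$ a matrix over $C$. Suppose that $\alpha,\beta:C\to A$ are flat maps with $\alpha(t_j)\equiv\beta(t_j)$ modulo $\fm^2$ for all $j$. If the maximum of $\rk_\Pi$ over all flat maps is attained at $\alpha$, then it is attained at $\beta$. In particular, it is attained at a linear map.
\end{thm}

\begin{proof}
Let $R=k[Y_{ij}]$ be the coordinate ring of the space of $n\times r$ matrices, and let $R'=k[Y_{ij}^p]$. For an $n\times r$ matrix $w$ with entries in $\fm$, set
\[
\theta_j^w=\sum_i(Y_{ij}+w_{ij})x_i\ \in\ A\otimes R .
\]
Specializing $Y$ to a matrix $y$ over $k$ gives an algebra map $\alpha_{y,w}:C\to A$, which is flat if and only if $y$ has rank $r$. Every flat map has this form, and $y$ records the classes of the $\alpha_{y,w}(t_j)$ modulo $\fm^2$.

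Let $Q^w$ be the cokernel of $\Pi(\theta^w):(M\otimes R)^{\oplus b}\to(M\otimes R)^{\oplus a}$. Its fiber at $y$ has dimension $a\dim M-\rk_\Pi(\alpha_{y,w})$. The least fiber dimension is the generic rank of $Q^w$, and it is attained exactly on the dense open set where $Q^w$ is locally free. It therefore suffices to prove that this generic rank and this open set do not depend on $w$.

Let $\tau$ be the $A$-algebra automorphism of $A\otimes R$ with $\tau(Y_{ij})=Y_{ij}+w_{ij}$. It induces a $\tau$-semilinear bijection of $M\otimes R=M\otimes_A(A\otimes R)$. We have $\tau(\theta^0_j)=\theta_j^w$, and $\tau$ fixes $R'$ because $w_{ij}^p=0$. Hence
\begin{equation}
\label{frobiso}
Q^0\simeq Q^w\quad\text{as $R'$-modules.}
\end{equation}

Now let $Q$ be any finitely generated $R$-module. Its generic rank over $R'$ is $p^{nr}$ times its generic rank over $R$. The maximal ideal of $y$ is the only prime of $R$ above its contraction to $R'$, so localizing $Q$ at either ideal gives the same module $Q_y$. By the Auslander--Buchsbaum formula, a nonzero $Q_y$ is free over the local ring of $R$ if and only if the elements $Y_{ij}-y_{ij}$ form a regular sequence on it. It is free over the local ring of $R'$ if and only if their $p$-th powers do. These conditions are equivalent. Thus the generic rank and the locally free locus of $Q$ depend only on its $R'$-module structure, and \eqref{frobiso} completes the proof.
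\end{proof}

If $\CW$ is a second splitting, the isomorphisms $\CV\simeq\fm/\fm^2\simeq\CW$ identify $\Grass(r,\CV)$ with $\Grass(r,\CW)$. We use this identification without further comment. The case $j=1$ of the following corollary is \cite[2.9]{CFP12}.

\begin{cor}
\label{allranks}
Let $M$ be a $kE$-module and $j\geq1$. The maximum of $\dim\Rad^j_U(M)$ and the minimum of $\dim\Soc^j_U(M)$ are the same on $\Grass(r,\CV)$ as on $\Grass(r,\CW)$. Moreover,
\[
\Rad^j(r,\CV)_M=\Rad^j(r,\CW)_M,\qquad \Soc^j(r,\CV)_M=\Soc^j(r,\CW)_M .
\]
In particular, constant $r$-radical type and constant $r$-socle type do not depend on the splitting.
\end{cor}

\begin{proof}
Apply Theorem~\ref{ranks} to the row, and to the column, of all monomials of degree $j$ in $t_1,\ldots,t_r$. The image of the first is $\Rad^j$, and the kernel of the second is $\Soc^j$.
\end{proof}

We turn to sheaves. Let $\cO$ be the structure sheaf of $\Grass(r,\CV)$, let $\cO(1)$ be the Pl\"ucker line bundle, and let $\gamma\subset\CV\otimes\cO$ be the tautological subbundle. The action of $\CV$ on $M$ gives maps
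\[
\gamma^{\otimes\ell}\otimes M\to M\otimes\cO,\qquad M\otimes\cO\to(\gamma^\vee)^{\otimes\ell}\otimes M .
\]
The image of the first and the kernel of the second are the sheaves $\cIm^\ell(M)$ and $\cKer^\ell(M)$ of \cite[6.1]{CFP12}. We omit $\ell$ when $\ell=1$.

\begin{defn}
For a $kE$-module $M$, set $\cCoker(M)=(M\otimes\cO)/\cIm(M)$ and
\[
\cH(M)=\frac{\cKer(M)}{\cKer(M)\cap\cIm(M)}=\Im\{\cKer(M)\to\cCoker(M)\}.
\]
\end{defn}

\begin{thm}
\label{sheaves}
Let $M$ be a $kE$-module, and let $\CV$, $\CW$ be splittings.
\begin{enumerate}
\item The sheaves $\cH(M)$ defined by $\CV$ and by $\CW$ are isomorphic.
\item The two sheaves $\cKer^\ell(M)$ have finite filtrations with isomorphic successive quotients, and hence have the same Chern classes. The same holds for $\cIm^\ell(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Keep the ring $R$ used above and put $\theta_j=\sum_iY_{ij}x_i$. Let $K^\ell\subset M\otimes R$ be the common kernel of the monomials of degree $\ell$ in the $\theta_j$, and let $I^\ell$ be the sum of their images. Descent from the variety of matrices of rank $r$ is an exact functor from $\GL_r$-equivariant $R$-modules to sheaves on the Grassmannian. It takes $K^\ell$ and $I^\ell$ to $\cKer^\ell(M)$ and $\cIm^\ell(M)$ \cite[6.8]{CFP12}.

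The basis of $\CW$ corresponding to the $x_i$ can be written $x_i'=\sum_lg_{li}x_l$, where $g\in\GL_n(A)$ is congruent to the identity modulo $\fm$. Let $\tau$ be the $A$-algebra automorphism of $A\otimes R$ given by $Y\mapsto gY$. It commutes with the action of $\GL_r$, and $\tau(\theta_j)=\sum_iY_{ij}x_i'$. So the induced bijection of $M\otimes R$ is $A$-linear and $\GL_r$-equivariant, and it carries $K^\ell$ and $I^\ell$ onto their counterparts for $\CW$.

For $f\in R$ we have $\tau(f)-f\in\fm\otimes R$. The bijection is therefore $R$-linear on any subquotient that is annihilated by $\fm$. The filtrations $\fm^iK^\ell$ and $\fm^iI^\ell$ give (2).

For (1) we must see that $\fm K^1\subset I^1$. If $\xi\in K^1$, differentiate the equation $\theta_1\xi=0$ with respect to $Y_{i1}$. This gives $x_i\xi=-\theta_1\,\partial\xi/\partial Y_{i1}\in I^1$.
\end{proof}

\section{Modules of constant $r$-type}
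\label{se:type}

From now on the splitting $\CV$ is fixed. We give $A$ and $C$ the Hopf algebra structures in which the $x_i$ and the $t_j$ are primitive. Restriction along a linear map then commutes with tensor products and with the duality $M\mapsto M^\#$.

\begin{defn}
A $kE$-module $M$ has \emph{constant $r$-type} if the isomorphism class of the $C$-module $\alpha^*M$ is the same for all flat maps $\alpha:C\to kE$.
\end{defn}

A flat map from the algebra in $s\leq r$ variables extends to a flat map from $C$. Hence such a module has constant $s$-type, and so constant $s$-radical and $s$-socle type, for every $s\leq r$.

\begin{prop}
\label{linear}
If the isomorphism class of $\alpha^*M$ is the same for all linear $\alpha$, then $M$ has constant $r$-type.
\end{prop}

\begin{proof}
Each function $\rk_\Pi$ is constant on linear maps. By Theorem~\ref{ranks} it is constant on all flat maps. For a $C$-module $N$, a free presentation of $N$ exhibits $\Hom_C(N,\alpha^*M)$ as the kernel of $\alpha(\Pi)$ for some $\Pi$. So its dimension does not depend on $\alpha$. By a theorem of Auslander \cite{Aus} (see also \cite{Bon}), a module $X$ over a finite dimensional algebra is determined up to isomorphism by the dimensions of the spaces $\Hom(N,X)$ for all $N$.
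\end{proof}

\begin{prop}
\label{bundle}
Let $M$ have constant $r$-type. Then $\cKer(M)$, $\cIm(M)$, their sum and their intersection are subbundles of $M\otimes\cO$, and $\cH(M)$ is a subbundle of $\cCoker(M)$. The fiber of $\cH(M)$ at $U$ is
\[
\Soc_U(M)/(\Soc_U(M)\cap\Rad_U(M)).
\]
Its dimension is the multiplicity of $k$ as a direct summand of $\alpha^*M$.
\end{prop}

\begin{proof}
The socle of an indecomposable $C$-module other than $k$ lies in its radical. So the multiplicity of $k$ is the rank of $\Soc_U(M)\to M/\Rad_U(M)$. A map of constant rank between vector bundles on a variety has locally free kernel, image and cokernel, and these commute with passage to fibers. Apply this to the two maps defining $\cKer(M)$ and $\cIm(M)$, and then to $\cKer(M)\to\cCoker(M)$.
\end{proof}

To control trivial summands of tensor products we use one direction of a theorem of Benson and Carlson \cite[2.1]{BC}. We repeat the short argument because our coproduct is not the group-like one.

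\begin{lemma}
\label{summand}
Let $P$ and $X$ be $C$-modules, with $P$ indecomposable. If $k$ is a direct summand of $P\otimes X$, then $P^\#$ is a direct summand of $X$.
\end{lemma}

\begin{proof}
Maps $k\to P\otimes X\to k$ with composite $1$ correspond to maps $P^\#\to X\to P^\#$ whose composite has trace $1$. This composite is not nilpotent. Since $P^\#$ is indecomposable, it is invertible.
\end{proof}

\begin{lemma}
\label{tensor}
If $M$ and $L$ have constant $r$-type, so does $M\otimes L$. If moreover $\rk\cH(M\otimes L)=\rk\cH(M)\cdot\rk\cH(L)$, then $\cH(M\otimes L)\simeq\cH(M)\otimes\cH(L)$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{linear}. Since the elements of $\CV$ are primitive, there are natural maps
\[
\cKer(M)\otimes\cKer(L)\to\cH(M\otimes L)\to\cCoker(M)\otimes\cCoker(L).
\]
The image of the composite is the subbundle $\cH(M)\otimes\cH(L)$. By the assumption on ranks, the second map is injective on every fiber and has this same image.
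\end{proof}

\section{Modules of Loewy length two}
\label{se:two}

A \emph{Kronecker module} over a vector space $V$ is a pair of vector spaces $B=(B_0,B_1)$ with a linear map $\mu:V\otimes B_0\to B_1$. We write $B(v)$ for the map $B_0\to B_1$ given by $v\in V$. When $V=\CV$, we regard $B_0\oplus B_1$ as a $kE$-module on which $\CV$ acts through $\mu$ and annihilates $B_1$. Likewise a Kronecker module over $T=kt_1+\cdots+kt_r$ is a $C$-module. The dual module $B^\#$ is the Kronecker module $(B_1^\#,B_0^\#)$.

For a Kronecker module over $\CV$, put
\[
\cS(B)=\Ker\{B_0\otimes\cO\to\gamma^\vee\otimes B_1\},\qquad
\cC(B)=\Coker\{\gamma\otimes B_0\to B_1\otimes\cO\}.
\]
The definitions give
\[
\cKer(B)=\cS(B)\oplus(B_1\otimes\cO),\qquad \cH(B)=\cS(B)\oplus\cC(B),\qquad \cS(B^\#)=\cC(B)^\vee .
\]
When $\gamma\otimes B_0\to B_1\otimes\cO$ is injective on all fibers, $\cC(B)$ is a Steiner bundle as in \cite{BF}. To reach arbitrary sheaves we drop this condition and use the first step of the resolution of the diagonal of Beilinson and Kapranov \cite{Kap}.

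\begin{prop}
\label{present}
Let $\cF$ be a coherent sheaf on $\Grass(r,\CV)$. For every sufficiently large $d$ there is a Kronecker module $B$ over $\CV$ with $\cC(B)\simeq\cF(d)$.
\end{prop}

\begin{proof}
Let $\cQ=(\CV\otimes\cO)/\gamma$, and let $\pi_1,\pi_2$ be the projections from the square of the Grassmannian. The diagonal $\Delta$ is the zero scheme of the natural map $\pi_2^*\gamma\to\pi_1^*\cQ$. This gives an exact sequence
\[
\pi_1^*(\cQ^\vee\otimes\cF)\otimes\pi_2^*\gamma\to\pi_1^*\cF\to\Delta_*\cF\to0 .
\]
Twist it by $\pi_1^*\cO(d)$. For large $d$, Serre vanishing shows that $R^1\pi_{2*}$ vanishes on the kernel and on the image of the first map. Applying $\pi_{2*}$ then gives an exact sequence
\[
\gamma\otimes\HHH^0(\cQ^\vee\otimes\cF(d))\to\HHH^0(\cF(d))\otimes\cO\to\cF(d)\to0 .
\]
Since $\Hom(\gamma,\cO)=\CV^\#$, the first map comes from a Kronecker module.
\end{proof}

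The $r$-rank varieties of modules do not in general exhaust the closed subsets of the Grassmannian \cite[1.10]{CFP12}. The radical and socle varieties give all the proper ones.

\begin{cor}
\label{closed}
For every proper closed subset $Z\subset\Grass(r,\CV)$ there is a $kE$-module $M$ with $\Rad(r,\CV)_M=\Soc(r,\CV)_{M^\#}=Z$.
\end{cor}

\begin{proof}
Take $M=B$ with $\cC(B)\simeq\cO_Z(d)$. Then $\Rad_U(M)$ has codimension one in $B_1$ for $U\in Z$, and equals $B_1$ otherwise. The space $\Soc_U(M^\#)$ is the annihilator of $\Rad_U(M)$.
\end{proof}

Even if $\cF$ is locally free, Proposition~\ref{present} gives no control over $\cS(B)$ or over the isomorphism types of the restrictions of $B$. We gain this control by passing to a generic extension. Its restrictions will be sums of the first three preprojective Kronecker modules over $T$:
\[
P_0=(0,k),\qquad P_1=(k,T),\qquad P_2=\bigl(T^\#,\ (T\otimes T^\#)/k\cdot\id\bigr).
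\]
In $P_1$ the map $\mu$ is the identity, and in $P_2$ it is the quotient map.

These are indecomposable $C$-modules. Indeed, $P_0$ and $P_1$ are cyclic. An endomorphism of $P_2$ induces a map $f$ on $P_2/\Rad P_2=T^\#$ such that $1\otimes f$ preserves $k\cdot\id$. So $f$ is a scalar, and the endomorphism ring is local. Note that $P_2$ is the trivial $C$-module if and only if $r=1$.

\begin{lemma}
\label{decompose}
Let $N$ be a Kronecker module over $T$, and let $Z\subset T\otimes N_0$ be the kernel of $\mu$. Suppose that the contraction map $T^\#\otimes Z\to N_0$ is injective. Then
\[
N\simeq P_0^{\oplus s}\oplus P_1^{\oplus a}\oplus P_2^{\oplus b},
\]
where $s=\dim\Coker\mu$, $b=\dim Z$ and $a=\dim N_0-rb$.
\end{lemma}

\begin{proof}
Use the contraction map to write $N_0=(T^\#\otimes Z)\oplus N_0'$. Then $Z$ is the subspace $\id\otimes Z$ of $T\otimes T^\#\otimes Z\subset T\otimes N_0$. So the submodule generated by $N_0$ is $(P_2\otimes Z)\oplus(P_1\otimes N_0')$. A complement to $\Im\mu$ in $N_1$ supplies the copies of $P_0$.
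\end{proof}

Generic Kronecker modules are used in \cite{BF} and \cite{Bis} to produce Steiner bundles and uniform Steiner bundles. The next proposition is in the same spirit, but it keeps the cokernel bundle fixed.

\begin{prop}
\label{uniform}
Let $B$ be a Kronecker module over $\CV$ such that $\cC(B)$ is locally free of rank $s$. There are a Kronecker module $B'$ and integers $a,b$ such that $\cC(B')\simeq\cC(B)$ and
\begin{equation}
\label{type}
\alpha^*B'\simeq P_0^{\oplus s}\oplus P_1^{\oplus a}\oplus P_2^{\oplus b}
\end{equation}
as Kronecker modules, for every linear $\alpha$. In particular, $B'$ has constant $r$-type. If $r\geq2$, then $\cH(B')\simeq\cC(B)$.
\end{prop}

\begin{proof}
The spaces $Z_U=\Ker\{U\otimes B_0\to B_1\}$ form a vector bundle, say of rank $z$. Let $b=r(n-r)$ be the dimension of the Grassmannian. Choose vector spaces $J_0$, $J_1$ with
\[
\dim J_0=(r+1)b,\qquad \dim J_1=z+r\dim J_0-b .
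\]
Put $B_i'=B_i\oplus J_i$. For $\nu$ in the affine space $H=\Hom(\CV\otimes B_0',J_1)$, define the structure map of $B'$ as follows. Its component in $B_1$ is the projection to $\CV\otimes B_0$ followed by $\mu$, and its component in $J_1$ is $\nu$.

The kernel of $U\otimes B_0'\to B_1$ is
\[
\Sigma_U=Z_U\oplus(U\otimes J_0),
\]
which has dimension $\dim J_1+b$. The kernel of $U\otimes B'_0\to B'_1$ is $Z_U'=\Ker(\nu|_{\Sigma_U})$. Call $\nu$ \emph{good at $U$} if
\begin{enumerate}
\item[(i)] $\nu$ maps $\Sigma_U$ onto $J_1$, so that $\dim Z'_U=b$, and
\item[(ii)] the composite $U^\#\otimes Z_U'\to B_0'\to J_0$ is injective.
\end{enumerate}

Fix $U$. We claim that the $\nu$ which are not good at $U$ have codimension at least $b+1$ in $H$. Restriction $H\to\Hom(\Sigma_U,J_1)$ is a linear surjection, so we may work in the latter space. There the maps violating (i) have codimension $b+1$.

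Taking kernels makes the surjective maps a $\GL(J_1)$-torsor over $\Grass(b,\Sigma_U)$. The injective maps $k^b\to\Sigma_U$ form a $\GL_b$-torsor over the same variety. So the codimension of the failure of (ii) may be computed in $\Hom(k^b,\Sigma_U)$. The projection
\[
\Hom(k^b,\Sigma_U)\to\Hom(k^b,U\otimes J_0)=\Hom(U^\#\otimes k^b,J_0)
\]
is a linear surjection. In its target the maps which are not injective have codimension $\dim J_0-rb+1=b+1$. This proves the claim.

The pairs $(U,\nu)$ with $\nu$ not good at $U$ form a constructible set. By the claim its dimension is at most $b+\dim H-(b+1)<\dim H$. Hence some $\nu$ is good at every $U$, and we fix such a $\nu$.

By (i), the image of $U\otimes B_0'$ contains $J_1$. So the projection $B'\to B$ induces a map $\cC(B')\to\cC(B)$ which is bijective on all fibers. Both sheaves are therefore locally free, and the map is an isomorphism. By (ii) and Lemma~\ref{decompose} we obtain \eqref{type}, with $a=\dim B_0'-rb$. Proposition~\ref{linear} shows that $B'$ has constant $r$-type. If $r\geq2$, then $\alpha^*B'$ has exactly $s$ trivial summands. So $\cH(B')=\cS(B')\oplus\cC(B')$ is locally free of rank $s$, and $\cS(B')=0$.
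\end{proof}

A kernel bundle is a subbundle of a trivial bundle and has $\Soc(M)\otimes\cO$ as a direct summand. So neither the twist nor the trivial summand in the next statement can be avoided.

\begin{cor}
\label{kernels}
Let $1\leq r<n$, and let $\cF$ be a vector bundle on $\Grass(r,\CV)$. For every sufficiently large $d$ there is a module $M$ of constant $r$-type with $\Rad^2(M)=0$ such that $\cKer(M)\simeq\cF(-d)\oplus\cO^{\oplus m}$ for some $m$.
\end{cor}

\begin{proof}
Apply Propositions~\ref{present} and \ref{uniform} to $\cF^\vee$, and take $M=(B')^\#$.
\end{proof}

\section{Modules from cohomology classes}
\label{se:coh}

We next need a module which removes the Serre twist. The dual of a module from Proposition~\ref{uniform} is not suitable, because $P_i\otimes P_i^\#$ may have a trivial summand for $i=1,2$. We therefore replace its linear structure maps by polynomial cohomology classes. The idea of using such classes to produce Frobenius pull-backs is taken from \cite{BP}.

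Let $q=p^2$. Let $\zeta_1,\ldots,\zeta_n$ be the polynomial generators of $\HHH^*(A,k)$ dual to $x_1,\ldots,x_n$. They have degree two if $p$ is odd and degree one if $p=2$. Define $z_i\in\HHH^{2p}(A,k)$ by $z_i=\zeta_i^p$ if $p$ is odd and $z_i=\zeta_i^4$ if $p=2$. Define $z_1',\ldots,z_r'\in\HHH^{2p}(C,k)$ in the same way; they are linearly independent. By the functoriality of these generators \cite[5.1, 5.2]{CFP12}, a linear map with $\alpha(t_j)=\sum_iy_{ij}x_i$ satisfies
\[
\alpha^*(z_i)=\sum_jy_{ij}^q\,z_j' .
\]
(For $p$ odd, the nilpotent classes of degree two have $p$-th power zero.) This formula holds for truncated polynomial algebras in any numbers of variables.

For a matrix $\Phi$ over $k$, let $\Phi^{[q]}$ be the matrix of $q$-th powers of its entries.

\begin{defn}
\label{defL}
Let $D$ be a Kronecker module over $\CV$. Choose bases of $D_0$ and $D_1$, and regard both spaces as trivial modules. Put
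\[
z_D=\sum_iz_i\otimes D(x_i)^{[q]}\ \in\ \Ext^{2p}_A(D_0,D_1)\simeq\Ext^1_A(D_0,D_1\otimes\Omega^{1-2p}k).
\]
We define $L(D)$ to be the middle term of the corresponding extension
\begin{equation}
\label{ext}
0\to D_1\otimes\Omega^{1-2p}k\to L(D)\to D_0\to0 .
\end{equation}
A Kronecker module over $T$ gives a $C$-module in the same way.
\end{defn}

The operation $\Phi\mapsto\Phi^{[q]}$ respects sums and products and preserves ranks. So the isomorphism class of $L(D)$ depends only on that of $D$, and $L$ commutes with direct sums. For a linear map $\alpha$ we have $\alpha^*(z_D)=z_{\alpha^*D}$. Since restriction along $\alpha$ is exact and preserves projective modules, it follows that
\begin{equation}
\label{restrict}
\alpha^*L(D)\simeq L(\alpha^*D)\quad\text{up to free summands.}
\end{equation}

\begin{lemma}
\label{nosmall}
Let $r\geq2$, and let $D$ be a Kronecker module over $T$ such that $\bigcap_j\Ker D(t_j)=0$. Then none of the $C$-modules $P_0^\#,P_1^\#,P_2^\#$ is a direct summand of $L(D)$.
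\end{lemma}

\begin{proof}
Let $N$ be one of the three modules. For $y\in k^r$, write $u(y)=\sum_jy_jt_j$. Call a polynomial map $e:k^r\to N$ \emph{admissible} if it has degree at most two and $u(y)e(y)=0$ for all $y$. We first check that the values of admissible maps generate $N$. Let $t_j^\#$ be the dual basis of $T^\#$, and put
\[
\lambda_{ij}(y)=y_it_j^\#-y_jt_i^\#\qquad(i\neq j).
\]
This functional vanishes on $u(y)$.
\begin{itemize}
\item For $P_0^\#=k$, take $e=1$.
\item The module $P_1^\#$ is generated by $T^\#$, with $u\cdot\lambda=-\lambda(u)$. The maps $\lambda_{ij}$ are admissible, and their values span $T^\#$.
\item The module $P_2^\#$ is generated by the endomorphisms $\Phi$ of $T$ of trace zero, with $u\cdot\Phi=-\Phi(u)$. The maps $y\mapsto u(y)\otimes\lambda_{ij}(y)$ are admissible. Their values include $t_i\otimes t_j^\#$ and $(t_i+t_j)\otimes(t_j^\#-t_i^\#)$, and these span the endomorphisms of trace zero.
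\end{itemize}

Now let $\iota:N\to L(D)$ be any homomorphism, and let $f:N\to D_0$ be its composite with the projection in \eqref{ext}. Since $f$ lifts to $L(D)$, we have $f^*z_D=0$ in $\Ext_C^{2p}(N,D_1)$. Let $e$ be admissible and $y\neq0$. Restrict along the map $k[t]/(t^p)\to C$ sending $t$ to $u(y)$, and pull back along the $k[t]/(t^p)$-linear map $k\to N$ sending $1$ to $e(y)$. We obtain
\[
\sum_jy_j^q\,D(t_j)^{[q]}f(e(y))=0 .
\]
This holds for all $y\ne0$, so it is an identity of polynomials. The degree of $f(e(y))$ is at most $2<q$, so no monomial occurs in two different terms of the sum. Hence $D(t_j)^{[q]}f(e(y))=0$ for every $j$. The hypothesis on $D$ gives $f(e(y))=0$. Therefore $f=0$, and $\iota$ has image in $D_1\otimes\Omega^{1-2p}k$.

If $\iota$ were split injective, then $N$ would be a summand of $D_1\otimes\Omega^{1-2p}k$, and so $N\simeq\Omega^{1-2p}k$. But the socle of $N$ has dimension at most $r$, whereas
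\[
\dim\Soc(\Omega^{1-2p}k)=\dim\HHH^{2p-1}(C,k)=\binom{2p+r-2}{r-1}\geq\binom{r+2}{3}>r .\qedhere
\]
\end{proof}

\begin{prop}
\label{untwist}
Let $r\geq2$. For every sufficiently large $d$ there is a $kE$-module $L$ of constant $r$-type such that
\begin{enumerate}
\item $\alpha^*L\simeq k\oplus X$, where $X$ has no summand isomorphic to $P_0^\#$, $P_1^\#$ or $P_2^\#$;
\item $\cH(L)\simeq\cO(-qd)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Propositions~\ref{present} and \ref{uniform} to $\cO$ and dualize. This gives a Kronecker module $D$ with $\cS(D)\simeq\cO(-d)$ such that, for all linear $\alpha$,
\[
\alpha^*D\simeq P_0^\#\oplus D',\qquad D'=(P_1^\#)^{\oplus a}\oplus(P_2^\#)^{\oplus b}.
\]
Let $L=L(D)$. Since $P_0^\#=(k,0)$, we have $L(P_0^\#)=k$. By \eqref{restrict}, the module $\alpha^*L$ agrees with $k\oplus L(D')$ up to free summands. Its dimension is fixed, so its isomorphism class does not depend on the linear map $\alpha$. By Proposition~\ref{linear}, $L$ has constant $r$-type.

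The structure maps of $P_1$ and $P_2$ are surjective, so $D'$ satisfies the hypothesis of Lemma~\ref{nosmall}. The modules $P_i^\#$ are indecomposable, and they are not free because $\Rad^2(C)\neq0$. This proves (1). In particular, $\cH(L)$ is a line bundle.

The projection $L\to D_0$ vanishes on $\Rad(L)$, so it induces a map $\cH(L)\to D_0\otimes\cO$. Let $\alpha(t_1),\ldots,\alpha(t_r)$ be a basis of $U$. A vector $e\in D_0$ lifts to $\Soc_U(L)$ if and only if the pull-back of $\alpha^*z_D$ along $e:k\to D_0$ is zero. As the $z_j'$ are linearly independent, this means that
\[
D(\alpha(t_j))^{[q]}e=0\qquad(1\leq j\leq r).
\]
Let $F$ be the absolute Frobenius map of the Grassmannian. Pulling back a map of bundles along $F^2$ raises the entries of its local matrices to the $q$-th power. So the equations above define the fiber at $U$ of the line subbundle $(F^2)^*\cS(D)\subset D_0\otimes\cO$. Thus $\cH(L)$ maps onto $(F^2)^*\cS(D)\simeq\cO(-qd)$. A surjection of line bundles is an isomorphism, which proves (2).
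\end{proof}

\section{Realization of bundles on $\Grass(r,\CV)$}
\label{se:real}

We now combine the modules of the last two sections.

\begin{thm}
\label{main}
Let $E$ be an elementary abelian $p$-group of rank $n$, and let $2\leq r<n$. For every algebraic vector bundle $\cF$ on $\Grass(r,\CV)$ there is a finite dimensional $kE$-module $M$ of constant $r$-type such that
\[
\frac{\cKer(M)}{\cKer(M)\cap\cIm(M)}\ \simeq\ \cF .
\]
The same module realizes $\cF$ for every choice of splitting. It has constant $s$-radical type and constant $s$-socle type for all $s\leq r$.
\end{thm}

\begin{proof}
Choose $d$ so large that Proposition~\ref{untwist} applies and that Proposition~\ref{present} applies to the twist $\cF(qd)$. Let $L$ be the module of Proposition~\ref{untwist}. By Proposition~\ref{uniform} there is a module $B$ of constant $r$-type with $\cH(B)\simeq\cF(qd)$, whose restrictions are sums of copies of $P_0$, $P_1$ and $P_2$.

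Put $M=B\otimes L$. For linear $\alpha$,
\[
\alpha^*M\simeq\alpha^*B\oplus(\alpha^*B\otimes X).
\]
By Lemma~\ref{summand} and Proposition~\ref{untwist}(1), none of the modules $P_i\otimes X$ has a trivial summand. So $k$ has the same multiplicity in $\alpha^*M$ as in $\alpha^*B$. By Proposition~\ref{bundle} and Lemma~\ref{tensor}, $M$ has constant $r$-type and
\[
\cH(M)\simeq\cH(B)\otimes\cH(L)\simeq\cF(qd)\otimes\cO(-qd)\simeq\cF .
\]
The assertion about splittings is Theorem~\ref{sheaves}(1). The last assertion holds for any module of constant $r$-type.
\end{proof}

\section{Bundles on projective space}
\label{se:one}

In this section $r=1$, so that $\Grass(1,\CV)=\bP^{n-1}$ and $\cH=\cF_1$. The conclusion of Theorem~\ref{main} holds if $p=2$ by \cite[1.1]{BP}. It also holds if $n=2$, since the zig-zag modules and their duals give all line bundles on $\bP^1$ \cite[\S5]{BP}. In general we have the following weaker statement.

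\begin{prop}
Every vector bundle $\cF$ on $\bP^{n-1}$ is a direct summand of $\cH(M)$ for some module $M$ of constant Jordan type.
\end{prop}

\begin{proof}
By Propositions~\ref{present} and \ref{uniform}, for large $d$ the bundle $\cF(pd)$ is a summand of $\cH(B)$ for some $B$ of constant Jordan type. Heller shifts preserve constant Jordan type, and $\cH(\Omega^2B)\simeq\cH(B)(-p)$ by \cite[3.3]{BP}. Take $M=\Omega^{2d}B$.
\end{proof}

Benson and Pevtsova showed that $p$ divides the Chern numbers $c_1,\ldots,c_{p-2}$ of $\cH(M)$ if all Jordan blocks of $M$ have size $1$ or $p$ \cite[1.2]{BP}. We give an obstruction which makes no assumption on the Jordan type.

Let $n=4$, and let $\cT$ be the tangent bundle of $\bP^3$. A symplectic form on $\CV$ defines a \emph{null correlation bundle} $\cN$ by the exact sequence
\[
0\to\cO(-1)\to\cT^\vee(1)\to\cN\to0 .
\]
It has rank two and trivial determinant, so $\cN^\vee\simeq\cN$.

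Recall that the Atiyah class $a(\cE)\in\Ext^1(\cE,\cE\otimes\cT^\vee)$ of a bundle $\cE$ is represented by the cocycle $\nabla_j-\nabla_i$, where the $\nabla_i$ are connections on the members of an affine open cover \cite{At}. We write $\wedge$ for the Yoneda product combined with the exterior product of forms. Put $h=a(\cO(1))$. Then $h\wedge h$ spans the one dimensional space $\HHH^2(\bP^3,\Lambda^2\cT^\vee)$.

\begin{lemma}
\label{null}
Let $l$ be an integer.
\begin{enumerate}
\item If $\Hom(\cN,\cO(l))\neq0$, then $\Ext^1(\cO(l),\cN\otimes\cT^\vee)=0$.
\item If $\Hom(\cN\otimes\cT,\cO(l))\neq0$, then $\Ext^1(\cO(l),\cN)=0$.
\item The class $a=a(\cN)$ satisfies $\tr a=0$ and $\tr(a\wedge a)=-2\,h\wedge h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The defining sequence gives $\HHH^0(\cN(j))=0$ for $j\leq0$ and $\HHH^1(\cN(j))=0$ for $j\neq-1$. We combine this with the Euler sequence
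\[
0\to\cT^\vee\to\cO(-1)^{\oplus4}\to\cO\to0 .
\]
In (1) we have $l\geq1$, so $\HHH^1(\cN\otimes\cT^\vee(-l))$ embeds in $\HHH^1(\cN(-l-1))^{\oplus4}=0$. In (2) we have $\HHH^0(\cN(l-1))\neq0$, so $l\geq2$ and $\HHH^1(\cN(-l))=0$.

The traces in (3) are additive on short exact sequences of bundles, as one sees by choosing local connections which preserve the subbundle. In the Grothendieck group, $[\cN]=4[\cO]-[\cO(1)]-[\cO(-1)]$. Since $a(\cO(j))=jh$, this gives (3).
\end{proof}

\begin{thm}
\label{counter}
Let $p=3$ and $n=4$. There is no $kE$-module $M$ of constant Jordan type with $\cH(M)\simeq\cN$.
\end{thm}

\begin{proof}
Suppose that $M$ is such a module. Write $\cH=\cH(M)$ and $a=a(\cH)$. By Lemma~\ref{null}(3), we have $\tr a=0$ and $\tr(a\wedge a)\neq0$. We shall reach a contradiction by proving that $\tr(a\wedge a)=0$.

\smallskip
\noindent\emph{Step 1. Two maps obtained by differentiation.}
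On the $i$-th standard affine chart, let $\theta=\theta_i$ be the generator of $\gamma\subset\CV\otimes\cO$ whose $i$-th coordinate is $1$. It acts on $M\otimes\cO$ with $\theta^3=0$. The subbundles
\[
\cK=\Ker\theta,\qquad \cK_2=\Ker\theta^2,\qquad \cI=\Im\theta,\qquad \cI_2=\Im\theta^2
\]
do not depend on the chart. We have $\cI_2\subset\cK$, $\cI\subset\cK_2$ and $\cH=(\cK+\cI)/\cI$. Define vector bundles
\[
\cG=(\cK\cap\cI)/\cI_2,\qquad \cG'=\cK_2/(\cK+\cI).
\]
On each chart $\cK\cap\cI=\theta\cK_2$, and $\theta$ induces an isomorphism $\cG'\to\cG$.

Let $d$ be the trivial connection on $M\otimes\cO$, and let $\omega=d\theta$. This is a one-form with values in $\CV$. Since $kE$ is commutative, $\omega$ commutes with $\theta$ and $\omega\wedge\omega=0$. For a local section $e$ of $\cK$, differentiating $\theta e=0$ gives
\begin{equation}
\label{first}
\theta\,de=-\omega e,\qquad\text{and hence}\qquad de\in\cK_2\otimes\cT^\vee .
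\end{equation}
For a local section $g$ of $\cK_2$, differentiating $\theta^2g=0$ and using $2=-1$ gives
\begin{equation}
\label{second}
\theta\omega g=\theta^2dg .
\end{equation}
Thus $\omega(\cK\cap\cI)\subset\cI_2\otimes\cT^\vee$, and
\[
\kappa(g):=\omega g-\theta\,dg\ \in\ \cK\otimes\cT^\vee .
\]
Moreover $d(\theta g)=\omega g+\theta\,dg$ is congruent to $\kappa(g)$ modulo $\cI\otimes\cT^\vee$. So $d$ maps $\cK\cap\cI$ into $(\cK+\cI)\otimes\cT^\vee$. It also maps $\cI_2$ into $\cI\otimes\cT^\vee$. Consequently $d$ induces a $k$-linear map
\[
\nabla:\cK/\cI_2\to(\cK_2/\cI)\otimes\cT^\vee ,
\]
and $\nabla$ induces maps
\[
\phi:\cH\to\cG'\otimes\cT^\vee,\qquad \psi:\cG\to\cH\otimes\cT^\vee .
\]
Both are $\cO$-linear by the Leibniz rule, and $\psi(\theta g)$ is the class of $\kappa(g)$.

On each chart choose a section $\sigma_i$ of $\cK/\cI_2\to\cH$ and a retraction $\rho_i$ of $\cH\to\cK_2/\cI$. Then $\nabla_i=\rho_i\nabla\sigma_i$ is a connection on $\cH$, and
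\[
\nabla_j-\nabla_i=(\rho_j-\rho_i)\phi+\psi(\sigma_j-\sigma_i).
\]
Hence there are classes $\delta\in\Ext^1(\cG',\cH)$ and $\delta'\in\Ext^1(\cH,\cG)$ with
\begin{equation}
\label{atiyah}
a=\delta\phi+\psi\delta' .
\end{equation}

\smallskip
\noindent\emph{Step 2. A quadratic relation.}
Let a subscript $v$ denote contraction with a local vector field $v$. We claim that
\begin{equation}
\label{quad}
\phi_v\psi_v=0 .
\end{equation}
This can be checked on fibers, so we may take $v$ to be a constant vector field on a chart. Then $\omega_v$ is a constant element of $\CV$. Write $\partial$ for differentiation along $v$. Applying $\partial$ to the identity $\theta\omega_vg=\theta^2\partial g$ of \eqref{second} gives
\[
\omega_v\kappa(g)_v=\omega_v^2g-\theta\omega_v\partial g=\theta^2\partial^2g .
\]
By \eqref{first}, $\theta\,\partial(\kappa(g)_v)=-\omega_v\kappa(g)_v$ lies in $\cI_2$. So $\partial(\kappa(g)_v)$ lies in $\cK+\cI$, which proves \eqref{quad}.

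\smallskip
\noindent\emph{Step 3. The case $\phi\neq0$ and $\psi\neq0$.}
Work at the generic point of $\bP^3$. Choose $e\in\cG$ such that the linear map $\lambda:\cT\to\cH$, $v\mapsto\psi_v(e)$, is nonzero. By \eqref{quad}, we have $\phi_v(\lambda v)=0$ for all $v$. There are two possibilities.
\begin{itemize}
\item If $\lambda$ has rank one, then $\phi_v$ annihilates $\Im\lambda$ for all $v\notin\Ker\lambda$, and hence for all $v$. So $\phi:\cH\to\cG'\otimes\cT^\vee$ has generic rank one.
\item If $\lambda$ is onto, then the alternating map $(v,w)\mapsto\phi_v(\lambda w)$ factors through the line $\Lambda^2(\cT/\Ker\lambda)$. So $\phi$, viewed as a map $\cH\otimes\cT\to\cG'$, has generic rank one.
\end{itemize}
A map of vector bundles of generic rank one factors through the saturation of its image. This saturation is reflexive of rank one, so it is a line bundle $\cO(l)$. In the first case $\delta\phi$ is therefore pulled back from $\Ext^1(\cO(l),\cH\otimes\cT^\vee)$ along a nonzero map $\cH\to\cO(l)$. In the second case it is pulled back from $\Ext^1(\cO(l),\cH)$ along a nonzero map $\cH\otimes\cT\to\cO(l)$. By Lemma~\ref{null}, $\delta\phi=0$ in both cases.

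The transposed maps $\psi^t:\cH^\vee\to\cG^\vee\otimes\cT^\vee$ and $\phi^t:(\cG')^\vee\to\cH^\vee\otimes\cT^\vee$ are nonzero and satisfy $\psi^t_v\phi^t_v=0$. Since $\cH^\vee\simeq\cN$, the same argument shows that the transpose of $\psi\delta'$ is zero. By \eqref{atiyah} we get $a=0$, a contradiction.

\smallskip
\noindent\emph{Step 4. The case $\psi=0$.}
Now $\kappa(g)\in(\cK\cap\cI)\otimes\cT^\vee$ for all $g\in\cK_2$, and so $\omega\cK_2\subset\cI\otimes\cT^\vee$. For $e\in\cK$, consider the two-form $\omega\wedge de$. It has coefficients in $\cI$, because $de$ has coefficients in $\cK_2$. It has coefficients in $\cK$, because
\[
\theta(\omega\wedge de)=-\omega\wedge\omega e=0 .
\]
If $e=\theta g$ lies in $\cK\cap\cI$, then $de=2\omega g-\kappa(g)$. In that case $\omega\wedge de=-\omega\wedge\kappa(g)$ has coefficients in $\cI_2$. We can therefore define a $k$-linear map on the $i$-th chart by
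\[
\Delta_i:\cH\to\cG'\otimes\Lambda^2\cT^\vee,\qquad \Delta_i(e)=\theta_i^{-1}(d\theta_i\wedge de),
\]
where $\theta_i^{-1}$ denotes the inverse of the isomorphism $\cG'\to\cG$.

Write $\theta_j=u_{ij}\theta_i$ on overlaps. Using \eqref{first}, we find that for a local function $f$,
\[
\Delta_i(fe)=f\Delta_i(e)+df\wedge\phi(e),\qquad
\Delta_j-\Delta_i=\frac{du_{ij}}{u_{ij}}\wedge\phi .
\]
Extend $\phi$ to $\cH\otimes\cT^\vee$ by $e\otimes\eta\mapsto\eta\wedge\phi(e)$. Then $\phi\nabla_i$ satisfies the same Leibniz rule as $\Delta_i$, so $\Delta_i-\phi\nabla_i$ is $\cO$-linear. It follows that the cocycles $\phi(\nabla_j-\nabla_i)$ and $(du_{ij}/u_{ij})\wedge\phi$ are cohomologous. That is,
\[
\phi\wedge a=\pm\,h\wedge\phi\quad\text{in }\Ext^1(\cH,\cG'\otimes\Lambda^2\cT^\vee).
\]
Compose with $\delta$. Since $a=\delta\phi$ by \eqref{atiyah}, we obtain $a\wedge a=\pm\,h\wedge a$. Hence $\tr(a\wedge a)=\pm\,h\wedge\tr a=0$, a contradiction.

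\smallskip
\noindent\emph{Step 5. The case $\phi=0$.}
For the dual module $M^\#$, the kernel of $\theta$ is $\cI^\perp$ and its image is $\cK^\perp$. So $\cH(M^\#)\simeq\cH^\vee\simeq\cN$. Let $\xi$ be a local section of $\cI^\perp\cap\cK^\perp$, and let $e\in\cK$. Since $\phi=0$, the form $de$ has coefficients in $\cK+\cI$. Differentiating $\xi(e)=0$ gives
\[
(d\xi)(e)=-\xi(de)=0 .
\]
Thus $d\xi\in\cK^\perp\otimes\cT^\vee$, which says that the map $\psi$ for $M^\#$ is zero. Step 4 applied to $M^\#$ gives the final contradiction.
\end{proof}

\end{document}
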